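# The Euler scheme with a measurable drift: exact strong rate and central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Euler–Maruyama scheme for an elliptic SDE with bounded measurable drift converges at the strong rate $n^{-1/2}$, with no logarithmic loss, and satisfies a stable central limit theorem. This settles the endpoint problem posed by Dareiotis, Gerencsér and Lê, together with their question on Riemann sums of Brownian motion. Both results on the scheme extend to Sobolev diffusion coefficients and, after truncation, to unbounded drifts of Krylov–Röckner type. For additive noise we obtain the optimal rate $n^{-(1+\alpha)/2}$ for $\alpha$-Hölder drifts, and the rate $n^{-3/4}$ for piecewise Lipschitz drifts in every dimension.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$, and consider

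$$dX_t=b(t,X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,\quad t\in[0,1].\tag{1.1}$$

Put $h=1/n$, $t_k=kh$ and $\underline s=\lfloor ns\rfloor/n$. The scheme is

$$dX^n_t=b_n(t,X^n_{\underline t})\,dt+\sigma(X^n_{\underline t})\,dW_t,\qquad X^n_0=x_0,\tag{1.2}$$

where $b_n=b\,1_{\{|b|\le\ell_n\}}$ and $\ell_n=\sqrt n/\log(n+2)$. If $b$ is bounded, then $b_n=b$ for large $n$, and (1.2) is the ordinary Euler scheme. We write $H^*=\sup_{t\le1}|H_t|$, and $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. Throughout, $1\le m<\infty$.

### 1.1 Previous results

For regular coefficients the strong rate is $n^{-1/2}$, and $\sqrt n(X-X^n)$ converges in law [KP, JP]. For irregular drifts, the best results known to me are the following.

**Strong rate.** For bounded measurable $b$ and elliptic $\sigma\in C_b^2$, Dareiotis, Gerencsér and Lê [DGL1] proved the rate $n^{-1/2+\varepsilon}$. Lê and Ling [LL] treated drifts in the class of Krylov and Röckner [KR], with $\sigma$ weakly differentiable and $\beta$-Hölder. Their bound, extended to all moments in [L], is $n^{-\beta/2}+n^{-1/2}\log n$ plus a truncation error. They ask whether the logarithm is sharp. The exact order $1/2$ is known for scalar piecewise Lipschitz drifts [MY]. The recent papers [MT, WHLY] assume that the drift is Hölder or Dini continuous in space.

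**Central limit theorem.** Dareiotis, Gerencsér and Lê [DGL2] proved it for elliptic $\sigma\in C^2$ and bounded drifts of *positive* Hölder or Sobolev regularity. In their Remark 2.10 they leave bounded measurable drifts open, noting that "it is not even clear whether the factor $\sqrt n$ is the correct one". They also state as open the sharp rate of

$$I_n(f)=\int_0^1\big(f(W_s)-f(W_{\underline s})\big)\,ds$$

for bounded measurable $f$. The best bound was $n^{-1/2}\sqrt{\log n}$ [DG, L].

**Additive noise.** Hölder or Sobolev regularity $\alpha$ gives the rate $n^{-(1+\alpha)/2+\varepsilon}$ [BDG, DGL1]. There are $\alpha$-Hölder drifts with error at least $cn^{-(1+\alpha)/2}$ [EMY]. For drifts that are piecewise Lipschitz on Lipschitz domains, [DGL1, Corollary 1.8] gives the $L^m$-order $\frac12+\frac1{2\max(2,d,m)}-\varepsilon$. Remark 1.9 there asks whether the $L^2$-order $(d+1)/(2d)$ is sharp.

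### 1.2 New results

Call a Borel function $f$ on $[0,1]\times\mathbb R^d$ *subcritical* if, for some $p,q\in(2,\infty)$ with $d/p+2/q<1$,

$$\|f\|_{p,q}:=\sup_z\Big(\int_0^1\|f(s,\cdot)\|_{L^p(B(z,1))}^q\,ds\Big)^{1/q}<\infty .$$

**Assumption (H).** The map $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ is continuous, and $a=\sigma\sigma^\top$ satisfies $\Lambda^{-1}I\le a\le\Lambda I$. The drift $b$ and the weak gradient $\nabla\sigma$ are subcritical, possibly with different exponents.

In particular, (H) holds if $b$ is bounded and measurable and $\sigma$ is bounded, elliptic and Lipschitz. Let $\sigma_l$ denote the $l$-th column of $\sigma$.

**Theorem A.** Assume (H).

1. For every $m$, $\ \|(X-X^n)^*\|_m\le C_m\,n^{-1/2}$.
2. The derivative $D_t=\partial X_t/\partial x_0$ exists, as a limit of difference quotients uniformly in $t$ in probability, and it is invertible. The process $\sqrt n(X-X^n)$ converges stably in law in $C([0,1];\mathbb R^d)$ to

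$$V_t=\frac1{\sqrt2}\sum_{k,l=1}^d D_t\int_0^tD_s^{-1}(\nabla\sigma_l\,\sigma_k)(X_s)\,d\widehat W^{kl}_s,$$

where $\widehat W$ is a $d^2$-dimensional Brownian motion independent of $W$.

Consequently $\sqrt n\,\|(X-X^n)^*\|_m\to\|V^*\|_m$. This limit is positive unless $\nabla\sigma(X_s)=0$ for almost all $(s,\omega)$.

**Theorem B.** For every $m$ there are $c,C>0$ such that, for all $n$,

$$c\,n^{-1/2}\le\sup_{|f|\le1}\|I_n(f)\|_m\le C\,n^{-1/2}.$$

For each fixed bounded Borel $f$ one has $\|I_n(f)\|_m=o(n^{-1/2})$. This cannot be improved: for every positive sequence $\varepsilon_n\to0$, some bounded continuous $f$ satisfies $\limsup_n\sqrt n\,\|I_n(f)\|_1/\varepsilon_n=\infty$.

**Theorem C.** Let $\sigma$ be constant and invertible, and let $b$ be bounded. Suppose that for some $\alpha\in(0,1]$ and $\theta>0$,

$$\int_{B(z,r)}|b(s,x+v)-b(s,x)|^2dx\le C|v|^{2\alpha}r^{d-2+\theta}\quad\text{for all }s,z,v\text{ and }r\le1.\tag{1.3}$$

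Then $\|(X-X^n)^*\|_m\le C_m\,n^{-(1+\alpha)/2}$ for every $m$.

Condition (1.3) holds in the following cases.

- The drift is $\alpha$-Hölder in space, uniformly in time. Take $\theta=2$. For $\alpha<1$ the rate matches the lower bound of [EMY] up to a constant.
- The drift belongs to $\dot W^{\alpha,p}(\mathbb R^d)$ with $p>d$ and $p\ge2$. Hölder's inequality gives $\theta=2-2d/p$.
- The drift is locally of bounded variation and $|\nabla b|(B(z,r))\le Cr^{d-1}$ for $r\le1$. The left side of (1.3) is then at most $C|v|r^{d-1}$, so the rate is $n^{-3/4}$.

The last case contains the piecewise Lipschitz drifts of [DGL1, Corollary 1.8]. The order $(d+1)/(2d)$ is therefore not sharp for $d\ge3$.

### 1.3 Method

The strategy comes from Hirokane [H], who studies additive semimartingale noise and $C^1$ drifts. He writes the integrated discretization error of $b(X)$ as a stochastic integral, which gives a bound uniform in the mesh. This bound lets him pass from regular to irregular data. A linear equation then transfers the limit to the Euler error.

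His representation needs $b(X)$ to be a semimartingale, which fails here. We replace it by the following observation. If $\xi$ and $\eta$ are conditionally i.i.d. given $w$, then along the chain $\xi\to w\to\eta$ every antisymmetric function $F(\xi,\eta)$ is a forward martingale increment plus a backward one. This is a discrete relative of the Lyons–Zheng decomposition [LZ]. We show that the Euler chain is close enough in law to a chain built from such steps. The result is a mesh-uniform bound that needs no regularity (Proposition 3).

## 2. Preliminaries

Assume (H) from now on. Constants $c,C$ never depend on $n$ or on the starting point. We write $Y=X^n$, and $Z$ for the scheme (1.2) with $b=0$. Let $\gamma_A$ be the centred Gaussian density with covariance $A$, let $\gamma_t=\gamma_{tI}$, and let $|f|_\infty=\sup|f|$.

By Morrey's inequality, $\sigma$ is $\beta$-Hölder for some $\beta>0$. If $f$ is subcritical, then so is $|f|^{1+\varepsilon}$ for small $\varepsilon>0$. We use four known facts.

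**(P1) Gaussian bound.** For $s>t$, the conditional density of $Z_s$ given $\mathcal F_t$ is at most $C\gamma_{K_0(s-t)}(\cdot-Z_t)$ for some constant $K_0$. For grid times this is [LM, Theorem 2.1], which requires $a$ to be bounded, elliptic and Hölder. For other times, convolve with the incomplete Gaussian steps at the two ends.

**(P2) Krylov's estimate** [XXZZ, Theorem 1.1]. Equation (1.1) has a unique strong solution. For $p,q$ as in Section 1.2,

$$\mathbb E\Big[\int_t^{t'}f^2(s,X_s)\,ds\,\Big|\,\mathcal F_t\Big]\le C\|f1_{[t,t']}\|_{p,q}^2 .$$

**(P3) The Zvonkin–Veretennikov transformation** ([XXZZ, Theorem 3.1] and Sobolev embedding). For large $\lambda$, the system

$$\partial_tu+\tfrac12\sum_{i,j}a_{ij}\partial_{ij}u+(\nabla u)b+b=\lambda u,\qquad u(1,\cdot)=0,$$

has a bounded continuous solution $u:[0,1]\times\mathbb R^d\to\mathbb R^d$ with $\partial_tu$ and $\nabla^2u$ subcritical. The matrix $\nabla u$ is continuous, is Hölder in $x$ uniformly in $t$, and has operator norm at most $1/2$.

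**(P4) Sobolev functions.** Let $g$ be bounded and continuous, with $\nabla g$ subcritical. There is a subcritical $G_g$ with values in $[1,\infty]$ such that, for almost every $s$,

$$|g(s,x)-g(s,y)|\le G_g(s,x)\,|x-y|\quad\text{for all }x,y .$$

For almost every $s$, the function $g(s,\cdot)$ is differentiable almost everywhere.

For the inequality, fix $p'\in(d,p)$ and take $G_g=C(1+|g|_\infty+(\mathcal M|\nabla g|^{p'})^{1/p'})$, where $\mathcal M$ is the spatial maximal operator over radii at most $2$. Then apply Morrey's inequality on $B(x,2|x-y|)$ when $|x-y|\le1$. See [EG, §§4.5 and 6.2] for Morrey's inequality and for differentiability.

Hölder's inequality on each unit cube also gives the following bound. For $K>0$, $T\le1$ and any interval $\mathcal B\subset[0,1]$ of length at most $T$,

$$\int_{\mathcal B}\int f^2(s,x)\,\gamma_{KT}(x-z)\,dx\,ds\le C_K\,T^{1-d/p-2/q}\,\|f\|_{p,q}^2.\tag{2.1}$$

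The next two lemmas are standard in kind, and we include their short proofs.

**Lemma 1.** Let $f$ be subcritical, let $c>0$, and put $e_k=1\wedge\int_{t_k}^{t_{k+1}}f^2(s,Z_{t_k})\,ds$. For $\xi\in\{X,Y,Z\}$,

$$\mathbb E\exp\Big(c\int_0^1f^2(s,\xi_s)\,ds\Big)+\mathbb E\exp\Big(c\sum_{k<n}e_k\Big)\le C,\tag{2.2}$$

where $C$ depends on $f$ only through $p,q$ and $\|f\|_{p,q}$. For every measurable path functional $\Phi$,

$$\|\Phi(Y)\|_m\le C\|\Phi(Z)\|_{2m}.\tag{2.3}$$

*Proof.* Sum (2.1) over dyadic time scales and use (P1). For some $\delta>0$ this gives

$$\mathbb E\Big[\int_t^{t'}f^2(s,Z_s)ds\,\Big|\,\mathcal F_t\Big]\le C(t'-t)^\delta,\qquad \mathbb E\Big[\sum_{j<k\le l}e_k\,\Big|\,\mathcal F_{t_j}\Big]\le C(t_l-t_j)^\delta .$$

The first bound also holds for $X$, by (P2) with a slightly smaller $q$. Khasminskii's lemma then bounds the first term in (2.2) for $X$ and $Z$.

For the second term use $e^{ce_k}\le1+e^ce_k$. Expand the product over $j<k\le l$ and condition successively. Its conditional expectation is at most $2$ whenever $e^cC(t_l-t_j)^\delta\le1/2$. For large $n$, a bounded number of such blocks covers all indices $k\ge1$. The index $k=0$ and the remaining values of $n$ are handled by $e_k\le1$.

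By Girsanov's theorem, the law of $Y$ is that of $Z$ weighted by the stochastic exponential of $\int(\sigma^{-1}b_n)(s,Z_{\underline s})\cdot dW_s$. Since $h\ell_n^2\le1$, the bracket of this martingale is at most $\Lambda\sum_ke_k$, with $f=|b|$. The weight is therefore bounded in $L^2$, uniformly in $n$. This proves (2.3), and hence (2.2) for $Y$. ∎

**Lemma 2.** Let $\Gamma\ge1$ be progressive, with $\mathbb E\exp(c\int_0^1\Gamma_s^2ds)<\infty$ for all $c$. Let $\mathcal E$ and $H$ be continuous adapted processes such that

$$\mathcal E_t=H_t+\int_0^t\psi_s\,ds+\int_0^t\phi_s\,dW_s,\qquad|\psi|+|\phi|\le\Gamma|\mathcal E| .$$

Then $\|\mathcal E^*\|_m\le C_{m,\Gamma}\|H^*\|_{2m}$. For a sequence of such equations with the same $\Gamma$, if $H^*\to0$ in probability then $\mathcal E^*\to0$ in probability.

*Proof.* By stopping, assume that $\mathcal E$ is bounded. Let $\tau_k=1\wedge\inf\{t:\int_0^t\Gamma_s^2ds\ge k\varepsilon\}$ and $v_k=\|\sup_{t\le\tau_k}|\mathcal E_t|\|_{2m}$. The Burkholder–Davis–Gundy (BDG) inequality gives

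$$v_{k+1}\le v_k+2\|H^*\|_{2m}+C\sqrt\varepsilon\,v_{k+1}.$$

For small $\varepsilon$ it follows that $v_k\le5\cdot2^k\|H^*\|_{2m}$. Now $\|\mathcal E^*\|_m\le\sum_{k\ge1}v_k\,\mathbb P(\tau_{k-1}<1)^{1/(2m)}$, and these probabilities decay faster than any exponential. For the last assertion, stop when $|H|$ reaches $1$. ∎

## 3. A mesh-uniform bound for antisymmetric functionals

For a bounded Borel function $F(s,x,y)$, put

$$\mathcal I_t(F)=\int_0^tF(s,Y_{\underline s},Y_s)\,ds .$$

Fix $\delta>0$ and a sufficiently large constant $K$, depending only on $d$ and $\sigma$. Define

$$[F]^2=\sup\;T^{-\delta}\int_{\mathcal B}\iint F^2(s,x,y)\,\gamma_{KT}(x-z)\,\gamma_{K(s-\underline s)}(y-x)\,dx\,dy\,ds .$$

The supremum is over $z\in\mathbb R^d$, $T\in[h,1]$ and intervals $\mathcal B\subset[0,1]$ of length at most $T$. Set

$$N(F)=[F]+\sqrt h\,|F|_\infty .$$

**Proposition 3.** For every $m$ there is $C$, independent of $n$ and $F$, with the following properties.

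(a) $\|\mathcal I_1(F^2)\|_m\le C\,N(F)^2$.

(b) If $F(s,x,y)=-F(s,y,x)$, then $\|\mathcal I(F)^*\|_m\le C\sqrt h\,N(F)$.

### 3.1 A reversible chain

For $0<r\le h$ define

$$P_r(x,w)=\gamma_{ra(x)/2}(w-x),\qquad \mu_r(w)=\int P_r(x,w)\,dx,$$

$$Q_r(x,y)=\int\frac{P_r(x,w)P_r(y,w)}{\mu_r(w)}\,dw .$$

This is the kernel of a two-step Gibbs sampler; compare [LWK]. It is symmetric, and $\int Q_r(x,y)\,dy=1$. Ellipticity gives

$$C^{-1}\le\mu_r\le C,\qquad Q_r(x,y)\le C\gamma_{\Lambda r}(y-x).\tag{3.1}$$

Fix $r\in(0,h)$, put $r'=h-r$, and let $L\ge1$. Let $\mathbb Q$ be the $\sigma$-finite measure on sequences $(\xi_0,\eta_0,\xi_1,\dots,\eta_{L-1},\xi_L)$ in $\mathbb R^d$ with Lebesgue density

$$\prod_{k<L}Q_r(\xi_k,\eta_k)\,Q_{r'}(\eta_k,\xi_{k+1}).$$

**Lemma 4.** For bounded antisymmetric Borel functions $F_k(x,y)$,

$$\Big\|\max_{l\le L}\Big|\sum_{k<l}F_k(\xi_k,\eta_k)\Big|\Big\|_{L^2(\mathbb Q)}\le6\Big(\sum_{k<L}\iint F_k^2\,Q_r\,dx\,dy\Big)^{1/2}.$$

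*Proof.* Insert a variable $w_k$ between $\xi_k$ and $\eta_k$ by not performing the integration in the definition of $Q_r$. Let $\pi_w(dy)=P_r(y,w)\,dy/\mu_r(w)$, which is a probability measure.

For fixed $\xi_0$, the enlarged sequence read forwards is a Markov chain, and its step from $w_k$ to $\eta_k$ has law $\pi_{w_k}$. For fixed $\xi_L$, the sequence read backwards is also a Markov chain, and its step from $w_k$ to $\xi_k$ has law $\pi_{w_k}$. The marginal of $(\xi_k,\eta_k)$ under $\mathbb Q$ is $Q_r(x,y)\,dx\,dy$.

Put $\bar F_k(x,w)=\int F_k(x,y)\,\pi_w(dy)$ and write

$$F_k(\xi_k,\eta_k)=\big(F_k(\xi_k,\eta_k)-\bar F_k(\xi_k,w_k)\big)+\bar F_k(\xi_k,w_k).$$

The first terms are martingale differences for the forward chain. The second terms are martingale differences for the backward chain, because antisymmetry gives $\iint F_k\,d\pi_w\,d\pi_w=0$. Each term has squared $L^2(\mathbb Q)$-norm at most $\iint F_k^2Q_r$.

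Apply Doob's inequality for fixed $\xi_0$, respectively fixed $\xi_L$, and integrate over that variable. The forward part contributes the constant $2$. The backward part contributes $4$, since an initial sum is the difference of two terminal sums. ∎

### 3.2 Comparison with the Euler chain

Given $Z_{t_k}=x$, the pair $(Z_{t_k+r},Z_{t_{k+1}})$ has density $\gamma_{ra(x)}(y-x)\gamma_{r'a(x)}(x'-y)$ at $(y,x')$. Let $E_x$ denote integration against this density, and set

$$U(x,y,x')=\frac{Q_r(x,y)\,Q_{r'}(y,x')}{\gamma_{ra(x)}(y-x)\,\gamma_{r'a(x)}(x'-y)} .$$

Call $(x,y,x')$ *good* if $|y-x|\le h^{1/4}$ and $|x'-y|\le h^{1/4}$. Put $\varepsilon(x)=1\wedge\big(\sqrt h\,G_a(x)\big)$, with $G_a$ from (P4).

**Lemma 5.** There are $h_0>0$ and $C$ such that, for all $0<r<h\le h_0$ and all $x$,

$$E_x\big[U^{-4}1_{\rm good}\big]\le1+C\varepsilon(x)^2 .$$

*Proof.* Write $\varepsilon=\varepsilon(x)$. By (P4) and the boundedness of $a$,

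$$|a(v)-a(x)|\le C\varepsilon\,\big(1+|v-x|/\sqrt h\big)\quad\text{for all }v.\tag{3.2}$$

For symmetric matrices $A,B$ between $\Lambda^{-1}I$ and $\Lambda I$, differentiation along the segment joining them gives

$$|\gamma_{tA}-\gamma_{tB}|\le C|A-B|\,\gamma_{2\Lambda t},\qquad\Big|\log\frac{\gamma_{tA}(v)}{\gamma_{tB}(v)}\Big|\le C|A-B|\Big(1+\frac{|v|^2}t\Big).\tag{3.3}$$

In the integral defining $\mu_t$, freezing the coefficient at $a(x)$ gives the value $1$. So (3.2) and the first bound in (3.3) yield

$$|\mu_t(w)-1|\le C\varepsilon\,\big(1+|w-x|/\sqrt h\big),\qquad t\le h.\tag{3.4}$$

The product formula for Gaussian densities gives

$$Q_t(v,v')=\gamma_{t(a(v)+a(v'))/2}(v'-v)\int\frac{\nu(dw)}{\mu_t(w)} .\tag{3.5}$$

Here $\nu$ is a Gaussian probability measure with mean $v+a(v)(a(v)+a(v'))^{-1}(v'-v)$ and covariance at most $\Lambda tI$.

Let $\Xi=1+|y-x|/\sqrt r+|x'-y|/\sqrt{r'}$. Under $E_x$ it has Gaussian tails, uniformly in $x,r,h$. Apply (3.5) to both factors in the numerator of $U$. By (3.1) and (3.4), the logarithm of each integral against $\nu$ is at most $C(1\wedge\varepsilon\Xi)$ in absolute value. For the Gaussian factors use the second bound in (3.3), once with (3.2) and once with the Hölder continuity of $a$. We obtain

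$$|\log U|\le C\varepsilon\,\Xi^3\ \text{ everywhere},\qquad|\log U|\le C+Ch^{\beta/4}\,\Xi^2\ \text{ on good triples}.\tag{3.6}$$

Taylor's formula in the variable $\log U$ gives

$$U^{-4}\le1+4(1-U)+10\,(\log U)^2e^{4|\log U|}.$$

By (3.6), the last term has expectation at most $C\varepsilon^2$ on the good set, provided $h_0$ is small.

The numerator of $U$ is a probability density, so $E_xU=1$. Hence, by (3.1),

$$E_x[(1-U)1_{\rm good}]\le E_x[U1_{\rm not\ good}]\le Ce^{-c/\sqrt h}\le Ch\le C\varepsilon^2 .\qquad∎$$

### 3.3 Proof of Proposition 3

**Step 1: reduction to first moments.** By (2.3) we may replace $Y$ by $Z$.

As in [L], we use a John–Nirenberg argument. Suppose that an adapted sequence $A_0=0,A_1,\dots,A_n$ satisfies

$$|A_{k+1}-A_k|\le\vartheta,\qquad\mathbb E\Big[\max_{k\ge j}|A_k-A_j|\,\Big|\,\mathcal F_{t_j}\Big]\le\vartheta\quad\text{for all }j.$$

Consider the successive times at which $A$ has moved by more than $2\vartheta$ from its value at the preceding such time. Each further move has conditional probability at most $1/2$ and size at most $3\vartheta$. Thus $\mathbb P(\max_k|A_k|>3i\vartheta)\le2^{-i}$, and $\|\max_k|A_k|\|_m\le C_m\vartheta$.

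One cell contributes at most $h|F|_\infty^2\le N(F)^2$ in (a), and at most $h|F|_\infty\le\sqrt h\,N(F)$ in (b). This controls the increments and the times between grid points. It also settles the case $h>h_0$.

It remains to bound the conditional first moments after a grid time $t$. Condition on $\mathcal F_t$ for the rest of the proof, and put $z=Z_t$. The cell $[t,t+h]$ has just been dealt with. Split $[t+h,1]$ into the blocks

$$\mathcal B=[t+T,t+2T]\cap[0,1],\qquad T=h,2h,4h,\dots,\quad t+T<1 .$$

By (P1), $\mathbb E\int_{\mathcal B}F^2(s,Z_{\underline s},Z_s)\,ds\le CT^\delta[F]^2$. Summing over $T$ proves (a). In the same way, (b) follows once we show that

$$\mathbb E\max_{t_l\in\mathcal B}\Big|\int_{t+T}^{t_l}F(s,Z_{\underline s},Z_s)\,ds\Big|\le C\sqrt h\,T^{\delta/2}[F]+ChT|F|_\infty.\tag{3.7}$$

**Step 2: change of measure on a block.** Let $s_0<\dots<s_L$ be the grid points of $\mathcal B$, so that $L\le T/h$. Fix $r\in(0,h)$ and put

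$$\xi_k=Z_{s_k},\quad\eta_k=Z_{s_k+r},\quad F_k=F(s_k+r,\cdot,\cdot),\quad S_r=\max_{l\le L}\Big|\sum_{k<l}F_k(\xi_k,\eta_k)\Big| .$$

The left side of (3.7) is at most $\int_0^h\mathbb ES_r\,dr$.

Let $\mathcal G$ be the event that all triples $(\xi_k,\eta_k,\xi_{k+1})$ are good. Then $\mathbb P(\mathcal G^c)\le Cne^{-c/\sqrt h}\le Ch$, so

$$\mathbb E[S_r1_{\mathcal G^c}]\le CT|F|_\infty.\tag{3.8}$$

Let $\rho$ be the density of $\xi_0$. By (P1), $\rho\le CT^{-d/2}$. As measures on sequences,

$$1_{\mathcal G}\,d\mathbb P=\rho(\xi_0)\,\Pi\,d\mathbb Q,\qquad\Pi=1_{\mathcal G}\prod_{k<L}U(\xi_k,\eta_k,\xi_{k+1})^{-1}.$$

Lemma 5 and successive conditioning give $\mathbb E\big[\Pi^4\exp(-C\sum_{k<L}\varepsilon(\xi_k)^2)\big]\le1$. Apply Cauchy–Schwarz, and then (2.2) with $f=G_a$ to the scheme restarted at $z$. This yields

$$\mathbb E\,\Pi^2\le\Big(\mathbb E\exp\Big(C\sum_{k<L}\varepsilon(\xi_k)^2\Big)\Big)^{1/2}\le C.\tag{3.9}$$

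**Step 3: localization in space.** For $i\in\mathbb Z^d$ let $\mathcal C_i=z+\sqrt T\,(i+[0,1)^d)$. The functions

$$F_k^i(x,y)=F_k(x,y)\,1_{\mathcal C_i}\big(\tfrac{x+y}2\big)$$

are antisymmetric. Define $S^i$ as $S_r$, with $F_k^i$ in place of $F_k$. Then $S_r\le\sum_iS^i$.

The variable $S^i$ vanishes outside the event $O_i$ that some midpoint $(\xi_k+\eta_k)/2$ lies in $\mathcal C_i$. The exponential martingale inequality for $Z$ gives $\mathbb P(O_i)\le Ce^{-4c|i|^2}$ for some $c>0$. By Cauchy–Schwarz and (3.9),

$$\begin{aligned}\mathbb E[S^i1_{\mathcal G}]=\int S^i\,1_{O_i}\,\rho\,\Pi\,d\mathbb Q&\le\|S^i\|_{L^2(\mathbb Q)}\,\big(\mathbb E[1_{O_i}\,\rho\,\Pi]\big)^{1/2}\\&\le CT^{-d/4}e^{-c|i|^2}\,\|S^i\|_{L^2(\mathbb Q)}.\end{aligned}$$

Sum over $i$, use Cauchy–Schwarz once more, and apply Lemma 4:

$$\big(\mathbb E[S_r1_{\mathcal G}]\big)^2\le C\sum_i\sum_{k<L}T^{-d/2}e^{-c|i|^2}\iint(F_k^i)^2\,Q_r\,dx\,dy .$$

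If $(x+y)/2\in\mathcal C_i$, then $|x-z|^2/T\le C(1+|i|^2+|y-x|^2/r)$, because $r\le T$. By (3.1), for $K$ large enough we therefore have

$$\big(\mathbb E[S_r1_{\mathcal G}]\big)^2\le C\sum_{k<L}\iint F_k^2(x,y)\,\gamma_{KT}(x-z)\,\gamma_{Kr}(y-x)\,dx\,dy .$$

The integral of the right side over $r\in(0,h)$ is at most $CT^\delta[F]^2$. Cauchy–Schwarz in $r$, together with (3.8), gives (3.7). ∎

## 4. Regularization, and proof of Theorem B

Write $\Delta f(s,x,y)=f(s,y)-f(s,x)$. Inside $\mathcal I(\cdot)$, we abbreviate $g(s,x)$ and $g(s,y)$ to $g(x)$ and $g(y)$. Vector-valued functions are treated componentwise. Choose $\delta\le1-d/p-2/q$ for each of the finitely many exponent pairs used.

For bounded $f$ we have

$$N(\Delta f)\le C\|f\|_{p,q}+2\sqrt h\,|f|_\infty,\qquad N(\Delta f)\le C\sqrt h\,\big(\|\nabla f\|_{p,q}+|f|_\infty\big).\tag{4.1}$$

Both bounds follow from (2.1) by convolving the two Gaussian kernels in the definition of $[\,\cdot\,]$. For the second, first use

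$$|f(s,x+v)-f(s,x)|^2\le|v|^2\int_0^1|\nabla f(s,x+\tau v)|^2d\tau\quad\text{a.e.},$$

and $|v|^2\gamma_{Kr}(v)\le Ch\,\gamma_{2Kr}(v)$ for $r\le h$.

Let $g$ be bounded with $\nabla g$ subcritical, and let $\tilde g$ denote either $g(y)$ or $g(x)$. Then

$$\tilde g\,\Delta f=\tfrac12\big(g(x)+g(y)\big)\Delta f\pm\tfrac12\,\Delta g\,\Delta f .$$

The first term is antisymmetric, so Proposition 3(b) applies to it. For the second, use Cauchy–Schwarz, Proposition 3(a), and $N(\Delta g)\le C\sqrt h$. For every bounded $f$ we get

$$\|\mathcal I(\tilde g\,\Delta f)^*\|_m\le C_{m,g}\sqrt h\;N(\Delta f).\tag{4.2}$$

Because (4.2) has no loss in $n$, approximation by smooth functions improves $O(n^{-1/2})$ to $o(n^{-1/2})$.

**Proposition 6.** Let $g$ be as above and let $f$ be subcritical. Suppose that Borel functions $f_n$ satisfy $|f_n|\le|f|$, $|f_n|_\infty=o(\sqrt n)$ and $f_n\to f$ pointwise. Then, for every $m$,

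$$\sqrt n\,\|\mathcal I(\tilde g\,\Delta f_n)^*\|_m\to0 .$$

*Proof.* By (4.1) and (4.2), the variables $\sqrt n\,\mathcal I(\tilde g\Delta f_n)^*$ are bounded in every $L^m$. It suffices to prove convergence in probability.

Let $\chi\in C_c^\infty(\mathbb R^d)$. By dominated convergence, $\|\chi f_n-\chi f\|_{p,q}\to0$. For a smooth compactly supported $\varphi$, apply the first bound in (4.1) to $\chi f_n-\varphi$ and the second to $\varphi$. This gives

$$\limsup_n N(\Delta(\chi f_n))\le C\|\chi f-\varphi\|_{p,q}.$$

The right side can be made arbitrarily small. By (4.2), the claim holds for $\chi f_n$.

If $\chi=1$ on $B(0,R)$, the functionals for $f_n$ and $\chi f_n$ agree on $\{Y^*<R\}$. The variables $Y^*$ are tight by (2.3), so we may let $R\to\infty$. ∎

**Proof of Theorem B.** Take $b=0$, $\sigma=I$, $x_0=0$ and $g=1$. The upper bound follows from (4.1) and (4.2). The bound $o(n^{-1/2})$ is Proposition 6 with $f_n=f$.

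For the lower bound, fix $n$ and let $f_\nu(x)=\cos(\nu x_1)$. As $\nu\to\infty$, $\mathbb E[f_\nu(W_s)f_\nu(W_t)]\to0$ for $s\ne t$, while $\mathbb Ef_\nu(W_s)^2\ge1/2$. Thus $\int_0^1f_\nu(W_s)\,ds\to0$ in $L^2$, and

$$\liminf_{\nu\to\infty}\|I_n(f_\nu)\|_2^2\ge\frac1{2n}.$$

The inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ and the upper bound for $m=4$ give the lower bound for $m=1$, hence for every $m$.

In particular, the operators $\sqrt n\,\varepsilon_n^{-1}I_n:C_b(\mathbb R^d)\to L^1(\Omega)$ have unbounded norms. The last assertion follows from the uniform boundedness principle. ∎

## 5. The strong rates

Take $u$ from (P3) and set

$$J=I+\nabla u,\qquad\Sigma=J\sigma,\qquad\mathcal E^n_t=X_t+u(t,X_t)-Y_t-u(t,Y_t).$$

Then $\frac12|X-Y|\le|\mathcal E^n|\le\frac32|X-Y|$.

Itô's formula applies to $u$ along $X$ and along $Y$, by mollification and Lemma 1. Together with the equation for $u$, it gives

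$$\mathcal E^n_t=\lambda\int_0^t\big(u(s,X_s)-u(s,Y_s)\big)ds+\int_0^t\big(\Sigma(s,X_s)-\Sigma(s,Y_s)\big)dW_s+M^n_t+R^n_t,\tag{5.1}$$

where

$$M^n_t=\int_0^tJ(s,Y_s)\big(\sigma(Y_s)-\sigma(Y_{\underline s})\big)\,dW_s,$$

$$R^n_t=\mathcal I_t\big(J(y)\Delta b_n\big)+\int_0^t\big(J(b-b_n)\big)(s,Y_s)\,ds+\frac12\sum_{i,j}\mathcal I_t\big(\partial_{ij}u(y)\,\Delta a_{ij}\big).$$

**Lemma 7.** For every $m$, $\|(M^n)^*\|_m\le Cn^{-1/2}$ and $\|(R^n)^*\|_m=o(n^{-1/2})$.

*Proof.* Proposition 3(a) and (4.1) give

$$\|\mathcal I_1(|\Delta\sigma|^2)\|_m+\|\mathcal I_1(|\Delta a|^2)\|_m\le Ch.\tag{5.2}$$

The bound on $M^n$ follows from the BDG inequality.

The first term of $R^n$ is $o(n^{-1/2})$ by Proposition 6.

For the second term, choose $\varepsilon>0$ such that $|b|^{1+\varepsilon}$ is subcritical. We have $|b-b_n|\le\ell_n^{-1-2\varepsilon}|b|^{2+2\varepsilon}$. By (2.2), this term is $O(\ell_n^{-1-2\varepsilon})=o(n^{-1/2})$ in every $L^m$.

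For the third term, let $f$ be a component of $\partial_{ij}u$, let $g=a_{ij}$, and put $f_n=f1_{\{|f|\le\ell_n\}}$. Then

$$f(y)\Delta g=\Delta(f_ng)-g(x)\Delta f_n+(f-f_n)(y)\,\Delta g .$$

Proposition 6 applies to the first two summands. By Cauchy–Schwarz and (5.2), the last one contributes at most

$$C\sqrt h\,\Big\|\int_0^1|f-f_n|^2(s,Y_s)\,ds\Big\|_m^{1/2}.$$

This is $o(\sqrt h)$ by (2.2), since $|f-f_n|^2\le\ell_n^{-2\varepsilon}|f|^{2+2\varepsilon}$ and $|f|^{1+\varepsilon}$ is subcritical for small $\varepsilon$. ∎

**Proof of Theorem A(1).** Put $\Gamma_s=C\big(G_J(s,X_s)+G_\sigma(X_s)\big)$, with $C$ large. By (P4), the norms of the two integrands in (5.1) sum to at most $\Gamma_s|\mathcal E^n_s|$. By (2.2), $\int_0^1\Gamma_s^2ds$ has all exponential moments. Apply Lemma 2 with $H=M^n+R^n$, and then Lemma 7. ∎

**Proof of Theorem C.** We may assume that $n$ is so large that $b_n=b$. Since $\sigma$ is constant, $M^n=0$ and $R^n=\mathcal I(J(y)\Delta b)$. Lemma 2 and (4.2) give

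$$\|(X-X^n)^*\|_m\le C\sqrt h\,N(\Delta b).$$

Cover $\mathbb R^d$ by a lattice of balls of radius $\sqrt T$ and apply (1.3) on each ball. This gives

$$\int|b(s,x+v)-b(s,x)|^2\,\gamma_{KT}(x-z)\,dx\le C|v|^{2\alpha}\,T^{\theta/2-1}.$$

Integrate against $\gamma_{K(s-\underline s)}(v)\,dv\,ds$ over a time interval of length at most $T$. Choosing also $\delta\le\theta/2$, we get $[\Delta b]^2\le Ch^\alpha$. Since $\alpha\le1$, it follows that $N(\Delta b)\le Ch^{\alpha/2}$. ∎

## 6. The central limit theorem

We prove Theorem A(2). Below, $o_{\mathbb P}(1)$ denotes a continuous process whose supremum tends to zero in probability. We keep the process $\Gamma$ from Section 5. By (P2), $\int_0^1\Gamma_s^{2+\varepsilon}ds<\infty$ almost surely for some $\varepsilon>0$.

**Step 1: the limiting noise.** Put

$$\zeta^n_s=\sqrt n\,(W_s-W_{\underline s}),\qquad W^{n,kl}_t=\sqrt2\int_0^t\zeta^{n,k}_s\,dW^l_s .$$

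It is classical that $W^n\to\widehat W$ stably [KP, JP]. Also $\int_0^\cdot\zeta^n_s\,ds=o_{\mathbb P}(1)$, because the contributions of the cells are independent, centred and of order $h$.

Let $\phi,\psi$ be progressive matrix-valued processes such that $\int_0^1(|\phi_s|^{2+\varepsilon}+|\psi_s|^{1+\varepsilon})\,ds<\infty$ almost surely, for some $\varepsilon>0$. Then

$$\int_0^\cdot\phi_s\,dW^n_s\to\int_0^\cdot\phi_s\,d\widehat W_s\ \text{ stably},\qquad\int_0^\cdot\psi_s\zeta^n_s\,ds=o_{\mathbb P}(1).\tag{6.1}$$

For adapted step processes this follows directly from the two preceding facts. In general, approximate $\phi$ and $\psi$ by adapted step processes, in probability, in $L^{2+\varepsilon}(ds)$ and $L^{1+\varepsilon}(ds)$ respectively. All moments of $\zeta^n_s$ are bounded uniformly in $n$ and $s$. The inequalities of Hölder and Lenglart therefore make the approximation errors small in probability, uniformly in $n$. This proves (6.1).

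**Step 2: the martingale $M^n$.** Write $J_s=J(s,X_s)$ and $\Theta^{kl}_s=2^{-1/2}J_s(\nabla\sigma_l\,\sigma_k)(X_s)$. We claim that

$$\sqrt n\,M^n=\sum_{k,l}\int_0^\cdot\Theta^{kl}_s\,dW^{n,kl}_s+o_{\mathbb P}(1).\tag{6.2}$$

Let $p>\max(d,2)$ be the spatial exponent of $\nabla\sigma$. For continuous $g\in W^{1,p}(\mathbb R^d)$ set

$$T^n_s(g)=\sqrt n\,\big(g(Y_s)-g(Y_{\underline s})\big)-\nabla g(X_s)\,\sigma(X_s)\,\zeta^n_s .$$

Then $\|T^n(g)\|_{L^2(ds\otimes\mathbb P)}\le C\|g\|_{W^{1,p}}$, uniformly in $n$. For the first summand this follows from Proposition 3(a) and (4.1). For the second it follows from Hölder's inequality and (P2) applied to $|\nabla g|^{1+\varepsilon}$.

For $g\in C_c^\infty$, Taylor's formula gives $T^n(g)\to0$ in $L^2(ds\otimes\mathbb P)$. Here we use Theorem A(1) and

$$\big|\sqrt n\,(Y_s-Y_{\underline s})-\sigma(Y_{\underline s})\zeta^n_s\big|\le\ell_n/\sqrt n\to0 .$$

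By density and the uniform bound, $T^n(g)\to0$ for all $g\in W^{1,p}$.

Apply this to the entries of $\chi\sigma$, where $\chi$ is a smooth cutoff, and use the tightness of $X^*$ and $Y^*$. We get $\int_0^1|T^n_s(\sigma_{il})|^2ds\to0$ in probability for all $i,l$. Finally, $\sup_s|J(s,Y_s)-J_s|\to0$ in probability. Together with (5.2) and Lenglart's inequality, this proves (6.2).

**Step 3: linearization.** Since $\nabla u$ is uniformly Hölder in $x$, Theorem A(1) gives

$$\sqrt n\,(X_t-Y_t)=J_t^{-1}\sqrt n\,\mathcal E^n_t+o_{\mathbb P}(1).\tag{6.3}$$

By (P2) and (P4), $\Sigma(s,\cdot)$ is differentiable at $X_s$ for almost every $(s,\omega)$. Let $\Sigma_l$ be its $l$-th column and define

$$A_s=\lambda\nabla u(s,X_s)J_s^{-1},\qquad B^l_s=\nabla\Sigma_l(s,X_s)J_s^{-1}.$$

The processes $A$, $B^l$ and $\Theta^{kl}$ are bounded by $C\Gamma$. With the convention $0/0=0$, put

$$\varrho^n_s=\frac{|\lambda u(s,X_s)-\lambda u(s,Y_s)-A_s\mathcal E^n_s|+\sum_l|\Sigma_l(s,X_s)-\Sigma_l(s,Y_s)-B^l_s\mathcal E^n_s|}{|X_s-Y_s|}.$$

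Then $\varrho^n\le C\Gamma$. By differentiability at $X_s$, $\varrho^n\to0$ in $ds\otimes\mathbb P$-measure. Dominated convergence gives $\mathbb E\int_0^1(\varrho^n_s)^2ds\to0$.

The variables $\sqrt n\,(X-Y)^*$ are tight. So, after multiplying (5.1) by $\sqrt n$, we may replace its two integrands by their linearizations at the cost of $o_{\mathbb P}(1)$. With Lemma 7 and (6.2), this shows that $\sqrt n\,\mathcal E^n$ satisfies the following equation up to an additive $o_{\mathbb P}(1)$:

$$\widetilde{\mathcal E}^n_t=\int_0^tA_s\widetilde{\mathcal E}^n_s\,ds+\sum_l\int_0^tB^l_s\widetilde{\mathcal E}^n_s\,dW^l_s+\sum_{k,l}\int_0^t\Theta^{kl}_s\,dW^{n,kl}_s .$$

Let $\widetilde{\mathcal E}^n$ denote its exact solution. Lemma 2, applied to the difference, gives $\sqrt n\,\mathcal E^n=\widetilde{\mathcal E}^n+o_{\mathbb P}(1)$.

**Step 4: the limit.** Let $\Psi$ be the continuous invertible matrix solution of

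$$d\Psi_t=A_t\Psi_t\,dt+\sum_lB^l_t\Psi_t\,dW^l_t,\qquad\Psi_0=I .$$

Variation of constants gives

$$\widetilde{\mathcal E}^n_t=\Psi_t\sum_{k,l}\Big(\int_0^t\Psi_s^{-1}\Theta^{kl}_s\,dW^{n,kl}_s-\sqrt2\int_0^t\Psi_s^{-1}B^l_s\Theta^{kl}_s\,\zeta^{n,k}_s\,ds\Big).$$

The integrability of $\Gamma$ lets us apply (6.1) to both integrals. The processes $\Psi_t$ and $J_t$ are $\mathcal F_1$-measurable and do not depend on $n$. By (6.3), $\sqrt n(X-X^n)$ therefore converges stably to

$$J_t^{-1}\Psi_t\sum_{k,l}\int_0^t\Psi_s^{-1}\Theta^{kl}_s\,d\widehat W^{kl}_s .$$

This is the process $V$ of Theorem A, with $D_t:=J_t^{-1}\Psi_tJ_0$.

**Step 5: identification of $D$.** Let $X^\tau$ solve (1.1) from the initial point $x_0+\tau e$, where $e\in\mathbb R^d$. The difference

$$\mathcal E^\tau_t=X^\tau_t+u(t,X^\tau_t)-X_t-u(t,X_t)$$

satisfies the analogue of (5.1) in which $M^n+R^n$ is replaced by the constant $\mathcal E_0^\tau=\tau J_0e+o(\tau)$. Lemma 2 gives $\|(X^\tau-X)^*\|_m\le C|\tau|$.

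Now repeat Step 3 with $X^\tau$ in place of $Y$ and $1/\tau$ in place of $\sqrt n$. As $\tau\to0$, it gives $\mathcal E^\tau/\tau\to\Psi J_0e$, and hence $(X^\tau-X)/\tau\to De$, uniformly in probability. Thus $D$ is the derivative of $X$ with respect to $x_0$, and Theorem A is proved. ∎

## References

Statement numbers refer to the arXiv versions where one is given.

[BDG] O. Butkovsky, K. Dareiotis, M. Gerencsér, *Approximation of SDEs: a stochastic sewing approach*, Probab. Theory Related Fields 181 (2021).

[DG] K. Dareiotis, M. Gerencsér, *On the regularisation of the noise for the Euler–Maruyama scheme with irregular drift*, Electron. J. Probab. 25 (2020).

[DGL1] K. Dareiotis, M. Gerencsér, K. Lê, *Quantifying a convergence theorem of Gyöngy and Krylov*, Ann. Appl. Probab. 33 (2023); arXiv:2101.12185.

[DGL2] K. Dareiotis, M. Gerencsér, K. Lê, *A central limit theorem for the Euler method for SDEs with irregular drifts*, arXiv:2309.16339.

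[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[EMY] S. Ellinger, T. Müller-Gronbach, L. Yaroslavtseva, *Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of Hölder or Sobolev regularity using a Weierstraß scale*, arXiv:2504.20728.

[H] M. Hirokane, *Asymptotic error distributions for Euler–Maruyama schemes with additive semimartingale noise*, arXiv:2610.20225.

[JP] J. Jacod, P. Protter, *Asymptotic error distributions for the Euler method for stochastic differential equations*, Ann. Probab. 26 (1998).

[KP] T. G. Kurtz, P. Protter, *Wong–Zakai corrections, random evolutions, and simulation schemes for SDEs*, in *Stochastic Analysis*, Academic Press, 1991.

[KR] N. V. Krylov, M. Röckner, *Strong solutions of stochastic equations with singular time dependent drift*, Probab. Theory Related Fields 131 (2005).

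[L] K. Lê, *Quantitative John–Nirenberg inequality for stochastic processes of bounded mean oscillation*, preprint, 2022.

[LL] K. Lê, C. Ling, *Taming singular stochastic differential equations: a numerical method*, arXiv:2110.01343.

[LM] V. Lemaire, S. Menozzi, *On some non asymptotic bounds for the Euler scheme*, Electron. J. Probab. 15 (2010).

[LWK] J. S. Liu, W. H. Wong, A. Kong, *Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes*, Biometrika 81 (1994).

[LZ] T. J. Lyons, W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988).

[MT] T. Moritoki, D. Taguchi, *Strong rate of convergence for the Euler–Maruyama scheme of SDEs with unbounded Hölder continuous drift coefficient*, arXiv:2601.04738.

[MY] T. Müller-Gronbach, L. Yaroslavtseva, *On the performance of the Euler–Maruyama scheme for SDEs with discontinuous drift coefficient*, arXiv:1809.08423.

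[WHLY] J. Wei, J. Hu, G. Lv, C. Yuan, *Strong solutions and sharp Euler–Maruyama approximations for SDEs with Lebesgue–Dini drift*, arXiv:2602.12456.

[XXZZ] P. Xia, L. Xie, X. Zhang, G. Zhao, *$L^q(L^p)$-theory of stochastic differential equations*, Stochastic Process. Appl. 130 (2020); arXiv:1908.01255.
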